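\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Spherical triangles and 2-orbifold groups of weight 1}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Hillman and Howie which restricts
the aspherical 2-orbifolds whose groups have weight 1,
and hence the bases of Seifert fibred knot manifolds.
A count modulo 2 shows that
$\mathbb{Z}*\mathbb{Z}/a*\mathbb{Z}/b*\mathbb{Z}/c$
cannot be killed by two relations if $a,b,c>1$.
This reproves the Scott-Wiegold conjecture,
and excludes every projective plane with three cone points,
including those previously left open.
\end{abstract}

\maketitle

The \emph{weight} of a group is the least number of elements
needed to generate it as a normal subgroup.
A knot group has weight 1.
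So if the closed manifold $M(K)$ given by surgery on a knot $K$
is Seifert fibred over an aspherical 2-orbifold $B$,
then $\pi^{orb}(B)$ has weight 1.
Hillman and Howie showed that this confines $B$ to a short list of families
\cite[Theorem 4]{HH}.
Our purpose is to give a simpler proof of their theorem.

The difficulty lies in showing that neither of the groups
\[
\mathbb{Z}/a*\mathbb{Z}/b*\mathbb{Z}/c
\quad\text{and}\quad
\langle u,x,y,z\mid u^2=xyz,~x^a=y^b=z^c=1\rangle
\]
has weight 1.
For the first group this is the Scott-Wiegold conjecture,
which Howie proved by computing degrees of $S^1$-equivariant maps \cite{Ho}.
(See \cite{CH} for a strengthening.)
In \cite{HH} that result is quoted, and its method is extended to the second
group, $\pi^{orb}(P^2(a,b,c))$, by making a continuous choice of a square root
of $xyz$ in $SU(2)$.
This imposes an extra inequality on the rotation angles,
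and a long case analysis is needed to satisfy it.
The triples $(2,b,c)$ and $(3,4,5)$ escape that argument,
and are listed as unsettled in \cite{Hi}.
Hillman observes there that it would be enough to show that
$\mathbb{Z}*\mathbb{Z}/a*\mathbb{Z}/b*\mathbb{Z}/c$ has weight at least 3,
as predicted by an extension of the Kervaire conjecture.
(The Kervaire conjecture itself, of which a proof is announced in \cite{OA},
asserts only the lower bound 2.)

We prove this bound directly, and so treat both groups at once.
We keep $u$ as an unknown, and deform two given relations
to the equations $U=1$ and $XYZ=1$ in $SU(2)$.
These have just one solution up to conjugacy,
because a spherical triangle is determined by its sides,
and a single solution cannot disappear in the deformation.
No square roots, equivariant degrees or arithmetic cases are involved,
and the only tools are transversality and the fact that a compact 1-manifold
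has an even number of boundary points.
The result is sharper than that of \cite{HH},
since the exceptional projective planes are removed.

Several ingredients are borrowed.
The use of three conjugacy classes of unit quaternions,
with angles adapted to the exponent sums of a relator, is from \cite{Ho}.
Deforming the coefficients of an equation to the identity
goes back to Gerstenhaber and Rothaus \cite{GR}.
Counting conjugacy classes of non-abelian representations
as an intersection number is the idea behind the invariants
of Casson and Lin \cite{AM,Li};
see also \cite{Fr}, where such numbers are combined with \cite{GR}
to construct representations.
None of the results of these papers is assumed here.

The theorem is proved in \S1.
In \S2 we deduce the version for 2-knots \cite[Theorem 9]{HH}.

\section{orbifold groups of weight 1}

We begin with the standard parity argument, in the form that we need.
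Manifolds, maps and actions are smooth.

\begin{lemma}
Let $SO(3)$ act freely on a manifold $P$,
and with a fixed point $q$ on a manifold $Q$, where $\dim P=\dim Q+3$.
Let $f_t:P\to Q$, for $0\leq t\leq1$, be a homotopy through equivariant maps
such that $\{(p,t):f_t(p)=q\}$ is compact.
If $q$ is a regular value of $f_0$ and $f_0^{-1}(q)$ is a single orbit,
then $q$ is in the image of $f_1$.
\end{lemma}

\begin{proof}
The quotients $N=P/SO(3)$ and $E=(P\times Q)/SO(3)$ are manifolds,
and $\Sigma=(P\times\{q\})/SO(3)$ is a submanifold of codimension $\dim N$
which is closed in $E$.
Define $s:N\times[0,1]\to E$ by $s([p],t)=[p,f_t(p)]$.
Then $s^{-1}(\Sigma)$ is compact.

If $f_1$ misses $q$ then the restriction of $s$ to $N\times\{0,1\}$
meets $\Sigma$ just once, and transversely.
After a perturbation supported in a compact subset of $N\times(0,1)$,
the map $s$ is transverse to $\Sigma$ (see \cite[Chapter 2]{GP}).
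But then $s^{-1}(\Sigma)$ is a compact 1-manifold with exactly one
boundary point, which is impossible.
\end{proof}

Let $S^3$ be the group of unit quaternions,
and $S^2\subset\mathbb{R}^3$ the set of purely imaginary ones.
The group $SO(3)=S^3/\{\pm1\}$ acts on $S^3$ by conjugation,
rotating the imaginary parts.
For $0<\alpha<\pi$ let
\[
C_\alpha=\{\cos\alpha+\xi\sin\alpha:\xi\in S^2\}
\]
be the conjugacy class of elements with real part $\cos\alpha$.
It is closed under inversion.
If $X=\cos\alpha+\xi\sin\alpha$ and $t\in\mathbb{R}$ we write
$X^t=\cos t\alpha+\xi\sin t\alpha$.
This is smooth on $C_\alpha\times\mathbb{R}$, and commutes with conjugation.
We write $G'$ for the commutator subgroup of a group $G$.

\begin{lemma}
Let $F$ be the free group on $u,x,y,z$.
Let $r\in F$ have exponent sum $1$ in $u$, let $v\in F'$,
and let $\alpha,\beta,\gamma\in[\frac\pi3,\frac\pi2]$.
Then the equations
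\[
r(U,X,Y,Z)=1\quad\text{and}\quad v(U,X,Y,Z)\,XYZ=1
\]
have a common solution in $R=S^3\times C_\alpha\times C_\beta\times C_\gamma$.
\end{lemma}

\begin{proof}
Define $SO(3)$-equivariant maps $f_t:R\to S^3\times S^3$ by
\[
f_t(U,X,Y,Z)=\bigl(r(U,X^t,Y^t,Z^t),\ v(U,X^t,Y^t,Z^t)\,XYZ\bigr).
\]
We must show that $f_1$ takes the value $q=(1,1)$.
The hypotheses on $r$ and $v$ give $f_0(U,X,Y,Z)=(U,XYZ)$.

If $X=\cos\alpha+\xi\sin\alpha$ and $Y=\cos\beta+\eta\sin\beta$ then
\begin{equation}\label{cosine}
\mathrm{Re}(XY)=\cos\alpha\cos\beta-\langle\xi,\eta\rangle\sin\alpha\sin\beta.
\end{equation}
Hence $(XY)^{-1}$ lies in $C_\gamma$ if and only if
\[
\langle\xi,\eta\rangle=
\frac{\cos\alpha\cos\beta-\cos\gamma}{\sin\alpha\sin\beta}.
\]
The numerator has absolute value at most $\frac12$,
and the denominator is at least $\frac34$.
So such pairs $(\xi,\eta)$ exist, are linearly independent,
and form one orbit of $SO(3)$.
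Thus $f_0^{-1}(q)$ is a single orbit, on which $X$ and $Y$ do not commute.

Moreover, $q$ is a regular value of $f_0$.
Indeed, where $XYZ=1$ we have $d(XYZ)=\bigl(d(XY)-d(Z^{-1})\bigr)Z$.
By varying $Z$ we obtain for $d(Z^{-1})$ every vector tangent to $C_\gamma$
at $XY$, and by varying the angle between $\xi$ and $\eta$ we obtain
for $d(XY)$ a vector transverse to $C_\gamma$, by \eqref{cosine}.

Let $P\subset R$ be the open set of quadruples whose entries do not
all commute.
It has dimension 9, and $SO(3)$ acts freely on it,
since a rotation fixing two independent vectors is trivial.
At a point outside $P$ the elements $U,X^t,Y^t,Z^t$ all lie in
the field $\mathbb{R}+\mathbb{R}\xi$, and so $v(U,X^t,Y^t,Z^t)=1$.
The second coordinate of $f_t$ is then $XYZ$,
which is not 1, because $X$ and $Y$ commute.
Therefore the compact set $\{(p,t)\in R\times[0,1]:f_t(p)=q\}$
lies in $P\times[0,1]$, and Lemma 1 applies.
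\end{proof}

\begin{lemma}
If $a,b,c>1$ then the group
\[
\Gamma=\langle u,x,y,z\mid x^a=y^b=z^c=1\rangle
\]
has weight at least $3$.
Consequently $\mathbb{Z}/a*\mathbb{Z}/b*\mathbb{Z}/c$ and
$\pi^{orb}(P^2(a,b,c))$ each have weight at least $2$.
\end{lemma}

\begin{proof}
Suppose that $r$ and $w$ normally generate $\Gamma$.
Their exponent sums in $u$ are relatively prime.
Nielsen moves on the pair $(r,w)$ preserve its normal closure,
so by the Euclidean algorithm we may take these sums to be 1 and 0,
respectively.
Since $r$ and $w$ generate $\Gamma/\Gamma'$,
the image of $w$ then generates the torsion subgroup
$\mathbb{Z}/a\oplus\mathbb{Z}/b\oplus\mathbb{Z}/c$.
After replacing $x,y,z$ by other generators of the same cyclic factors,
we have $w=v\,xyz$ with $v\in\Gamma'$.
Represent $r$ and $v$ by words in $F$ and $F'$, respectively.

The angles
\[
\alpha=\frac{\lfloor a/2\rfloor}{a}\pi,\quad
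\beta=\frac{\lfloor b/2\rfloor}{b}\pi\quad\text{and}\quad
\gamma=\frac{\lfloor c/2\rfloor}{c}\pi
\]
lie in $[\frac\pi3,\frac\pi2]$.
Let $(U,X,Y,Z)$ be a solution given by Lemma 2.
Since $X^a,Y^b,Z^c\in\{\pm1\}$, it defines a homomorphism $\Gamma\to SO(3)$.
This kills $r$ and $w$ but not $x$, which is a contradiction.

The other two groups are obtained from $\Gamma$ by adjoining one relation,
namely $u=1$ or $u^2=xyz$.
\end{proof}

Our 2-orbifolds are closed and connected, and may have reflector curves.
As in \cite{HH}, the orders of the cone points are listed after
the underlying surface, $\mathbb{D}$ is the disc with reflector boundary,
and $\overline{d}$ denotes a corner point with dihedral group of order $2d$.
All the listed orders are at least 2.
An orbifold is \emph{aspherical} if its universal cover is the plane.
The groups of the orbifolds $S^2(a_1,\dots,a_m)$, $P^2(b_1,\dots,b_m)$ and
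$\mathbb{D}(c_1,\dots,c_p,\overline{d_1},\dots,\overline{d_q})$ are
\begin{gather*}
\langle v_1,\dots,v_m\mid v_i^{a_i}=1,~v_1\cdots v_m=1\rangle,\\
\langle u,v_1,\dots,v_m\mid v_i^{b_i}=1,~u^2=v_1\cdots v_m\rangle
\end{gather*}
and
\begin{multline*}
\langle v_1,\dots,v_p,x_1,\dots,x_{q+1}\mid
v_i^{c_i}=x_j^2=(x_jx_{j+1})^{d_j}=1~(j\leq q),\\
x_{q+1}v_1\cdots v_p=v_1\cdots v_px_1\rangle,
\end{multline*}
where the cone points may be taken in any order.
(See \cite{Sc,ZVC}.)

\begin{theorem}
If the group of an aspherical $2$-orbifold $B$ has weight $1$
then $B$ is one of the following:
\begin{enumerate}
\item $S^2(a_1,\dots,a_m)$, where $m\geq3$, no prime divides three of the $a_i$,
and there are no three disjoint pairs of the $a_i$
each having a nontrivial common factor;
\item $P^2(b_1,b_2)$, where $b_1$ and $b_2$ are relatively prime;
\item $\mathbb{D}(c_1,\dots,c_p,\overline{d_1},\dots,\overline{d_q})$,
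where $p\leq2$, $2p+q\geq3$, the $c_i$ are odd and pairwise relatively prime,
and at most one $d_j$ is even.
\end{enumerate}
\end{theorem}

\begin{proof}
Every quotient of $G=\pi^{orb}(B)$ has weight at most 1.
In particular, every abelian quotient is cyclic.

Let $S$ be the surface underlying $B$.
There is an epimorphism $G\to H_1(S)$ which kills all reflections.
So if $S$ is closed it is $S^2$ or $P^2$.
If $S$ has boundary then $G$ contains a reflection,
and on including the orientation character we obtain an epimorphism
$G\to H_1(S)\oplus\mathbb{Z}/2$.
As $H_1(S)$ is then free abelian, it is 0, and $S$ is a disc.

Since $B$ is aspherical, $\chi^{orb}(B)\leq0$.
In passing from $\chi(S)$ to $\chi^{orb}(B)$ we subtract less than 1
for each cone point and less than $\frac12$ for each corner point.
Hence $m\geq3$ for $S^2$, $m\geq2$ for $P^2$, and $2p+q\geq3$ for the disc.

Let $S=S^2$.
If a prime $\ell$ divided three of the $a_i$ then $G$ would map onto
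$(\mathbb{Z}/\ell)^2$, with the corresponding generators going to
$(1,0)$, $(0,1)$ and $(-1,-1)$, and the others to 0.
If the pairs $\{a_1,a_2\}$, $\{a_3,a_4\}$ and $\{a_5,a_6\}$ had
common factors $a,b,c>1$ then $G$ would map onto
$\langle x,y,z\mid x^a=y^b=z^c=1\rangle$,
with $v_1,\dots,v_6$ going to $x,x^{-1},y,y^{-1},z,z^{-1}$,
and the other generators to 1.
This is excluded by Lemma 3.

Let $S=P^2$.
If $m\geq3$ then killing the $v_i$ with $i>3$ gives the group of
$P^2(b_1,b_2,b_3)$, which is again excluded by Lemma 3.
So $m=2$.
If a prime $\ell$ divided $b_1$ and $b_2$ then $G$ would map onto
$(\mathbb{Z}/\ell)^2$, with $u,v_1,v_2$ going to $(1,0)$, $(0,1)$ and $(2,-1)$.

Finally, let $S$ be a disc.
Killing the $x_j$ gives the free product of the groups $\mathbb{Z}/c_i$,
and so $p\leq2$, by Lemma 3.
Identifying all the $x_j$ and abelianizing gives
$\mathbb{Z}/2\oplus\bigoplus_i\mathbb{Z}/c_i$,
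and so the $c_i$ are odd and pairwise relatively prime.
If $d_j$ and $d_k$ were even, for some $j<k$, then $G$ would map onto
$(\mathbb{Z}/2)^2$, with $x_{j+1},\dots,x_k$ going to $(1,0)$,
the other $x_i$ to $(0,1)$ and the $v_i$ to 0.
\end{proof}

This implies \cite[Theorem 4]{HH}, in which $P^2(2,b_2,b_3)$ and $P^2(3,4,5)$
are also allowed.
Case (2) is now sharp, for the relation $u=v_1$ kills the group of
$P^2(b_1,b_2)$ when $b_1$ and $b_2$ are relatively prime,
as noted in \cite{HH}.
The value $p=2$ does occur in case (3) \cite{Hi}.
We do not know whether $m\geq5$ can occur in case (1).

\section{$2$-knot manifolds}

Let $K$ be a 2-knot.
Then $M=M(K)$ is a closed orientable 4-manifold,
and $\pi=\pi_1(M)$ has weight 1 and abelianization $\mathbb{Z}$.
Suppose that $M$ is Seifert fibred over $B$, with general fibre a torus.
The image $A$ of the group of the fibre is normal in $\pi$,
with quotient $G=\pi^{orb}(B)$.
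If $B$ is aspherical then $M$ is covered by $T^2\times\mathbb{R}^2$,
so $M$ is aspherical, $\pi$ is torsion free and $A\cong\mathbb{Z}^2$.
The \emph{monodromy} is then the image of the conjugation action
$\Theta:G\to GL(2,\mathbb{Z})$.

The next proof follows the outline of \cite[Theorem 9]{HH},
with two homological remarks in place of the presentations for $\pi$.
As there, the last assertion depends on a theorem of Ue \cite{Ue}:
a closed orientable Seifert fibred 4-manifold with aspherical base
and finite monodromy has a geometric structure,
in which $A$ is a lattice in a group $\mathbb{R}^2$ of translations
along the fibres of the model space, normalized by $\pi$.

\begin{theorem}
If $\pi'$ is infinite then $M$ is aspherical and $B$ is as in Theorem $4$.
The monodromy is trivial in case $(1)$.
It has order $2$ in the other cases, and is diagonalizable over $\mathbb{Z}$
in case $(3)$ but not in case $(2)$.
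Moreover, $M$ is geometric and fibres over $S^1$.
\end{theorem}

\begin{proof}
If $B$ is not aspherical then $G$ is finite.
So $A\cap\pi'$ has rank at most 1 and finite index in $\pi'$,
and $\pi'$ is virtually $\mathbb{Z}$.
The quotient of $\pi'$ by its maximal finite normal subgroup is
infinite cyclic or dihedral,
and so $\pi'$ has a characteristic subgroup of index 2.
But then $\pi$ maps onto $\mathbb{Z}\oplus\mathbb{Z}/2$, which is impossible.
Thus $B$ and $M$ are aspherical, and Theorem 4 applies.

In each case $G/G'$ is finite, so $\pi\to\pi/\pi'$ restricts to a nonzero
invariant homomorphism $A\to\mathbb{Z}$.
Hence the eigenvalues of $\Theta(g)$ are 1 and $\det\Theta(g)$.
As $M$ is orientable, $\det\Theta$ is the orientation character of $B$.
The elements $v_i$ and $x_jx_{j+1}$ have finite order and preserve orientation,
and so act trivially.
Thus the monodromy is trivial in case (1),
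and otherwise is generated by an involution $\Theta(u)$ or $\Theta(x_1)$
of determinant $-1$.
Such an involution is either diagonalizable or interchanges
the elements of some basis of $A$.

In case (3) it cannot interchange the elements of a basis,
for then $H^2(\langle x_1\rangle;A)=0$,
and $x_1$ would lift to an element of order 2 in $\pi$.
In case (2) we have
$G=\langle u\rangle*_{u^2=v_1v_2}(\mathbb{Z}/b_1*\mathbb{Z}/b_2)$,
and so $H_2(G)=0$, by the Mayer-Vietoris sequence.
The exact sequence $H_2(G)\to H_0(G;A)\to H_1(\pi)$ shows that
$H_0(G;A)$ is torsion free.
If $\Theta(u)$ were diagonalizable this group would be
$\mathbb{Z}\oplus\mathbb{Z}/2$.

By Ue's theorem, $M$ is geometric.
Summing over the monodromy, we find an invariant element of $A$
with nonzero image in $\pi/\pi'$.
The translations in its direction give a circle action on $M$
whose orbits have infinite order in $H_1(M)$.
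Average a closed 1-form representing a generator of $H^1(M;\mathbb{Z})$
over this action.
The result takes a nonzero constant value on the generating vector field,
and has integral periods, so it defines a fibration $M\to S^1$
(cf.\ \cite{CR}).
\end{proof}

\end{document}
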